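# Undecidability for Linear Program Schemas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program schema is linear when no function or predicate symbol occurs in it more than once. Equivalence of linear schemas is known to be decidable under additional hypotheses. This paper shows that without them it is undecidable, and determines its degree. Undecidability is proved first for schemas with one loop and a fixed control structure. It is then shown that with two nested loops strong equivalence is $\Pi^0_2$-complete, and hence as hard as for arbitrary schemas. In both results all symbols are unary, and one of the two schemas is obtained from the other by deleting a single assignment.

## 1 Introduction

A program schema is a program whose function and predicate symbols are left uninterpreted. Two schemas are *strongly equivalent* when, under every interpretation and from every initial state, either both diverge or both halt in the same state. They are *weakly equivalent* when their final states agree whenever both halt. (These notions stem from [10] and [8]; for schemas written with while loops, as ours are, see [1].) A schema is *linear* when each function symbol and each predicate symbol occurs in it at most once. Linear schemas are what remains of programs when every expression is replaced by a symbol of its own. This is the view of a program taken in dependence analysis and slicing (see [12] and [3]).

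Luckham, Park and Paterson proved in [8] that equivalence of schemas is undecidable. Their proof depends on repetition: two variables are moved along the same sequence of terms by one function symbol, and are tested in many places by one predicate symbol. Linearity forbids this, and it has led to several positive results. Equivalence is decidable for linear schemas that are free and conservative [6]. It is decidable in polynomial time for those that are free and liberal [3]. Strong equivalence is also decidable for subschemas of a linear, free, near-liberal schema [4]. (A schema is *free* when no path makes the same test twice on the same terms, and *liberal* when no executable path computes the same term twice. The other conditions will not be needed here.) Whether linearity alone suffices for decidability is not settled by these papers, and as far as we know it has remained open.

We answer this question negatively. Weak equivalence of linear schemas is $\Pi^0_1$-complete, and strong equivalence is $\Pi^0_2$-complete. Consequently neither strong equivalence nor its complement is recursively enumerable. The hard instances use only unary symbols, and they ask whether one assignment can be deleted.

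The first part of the paper (Sections 2–5) deals with schemas that have one loop. Such a schema can read two sequences of bits side by side, each with its own symbols, and it can reread one of them while replacing the other. This suffices to compare consecutive configurations of a Turing machine. The finite control that should direct the comparison is not executed by the schema. Instead, the flow of data among untested variables recognizes the paths on which that control has been obeyed.

The second part (Section 6) concerns termination, for which the control must really be executed. A linear schema cannot trust its predicates to implement a transition table. We therefore let it run through the whole table first, and use the flow of data to ensure that the two schemas can differ only if every entry came out right.

Our schemas are not free, and we make no claim about Paterson's problem of equivalence for free schemas, or about its linear case. Paterson [10] and Lewis [7] proved decidability for flowcharts in which each instruction lies on at most one cycle. Our single loop contains conditionals, so it falls outside that class.

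Besides the elementary facts about Herbrand interpretations recalled in the next section, we use only two standard results (see [11]). The set of Turing machines that halt on no input is $\Pi^0_1$-complete, and the set of those that halt on every input is $\Pi^0_2$-complete.

## 2 Linear schemas

*Schemas* are built from `skip` and assignments $y:=f(x_1,\ldots,x_n)$ by sequential composition, conditionals `if` $p(x_1,\ldots,x_n)$ `then` $P$ `else` $Q$, and loops `while` $p(x_1,\ldots,x_n)$ `do` $P$. An omitted `else` branch is `skip`. There are no assignments of the form $y:=x$. A schema is *monadic* when all its symbols are unary. One execution of the body of a loop will be called a *round*.

We reserve a variable $o$ that is never assigned, so that a term $c(o)$ can serve as a constant. We write $y:=*$ for $y:=c(o)$, where $c$ is a symbol that occurs nowhere else. Parentheses in unary terms are often omitted.

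A *Herbrand interpretation* has the terms as its domain. Function symbols act formally, and every variable initially holds itself. Such an interpretation is given by an assignment of truth values to the *atoms* $p(t_1,\ldots,t_n)$.

A *path* is a finite or infinite sequence of assignments and outcomes of tests that is permitted by the control structure. Executing a path formally gives terms as the values of the variables, and each outcome on the path *demands* a truth value for an atom. Call a family of paths *compatible* when no atom is demanded to be both true and false. This holds iff there is a single Herbrand interpretation under which all the paths of the family are followed.

Every interpretation, together with an initial state, induces a Herbrand interpretation. Under it each schema follows the same path as before, and the terms computed evaluate to the values computed before. Hence both kinds of equivalence may be tested on Herbrand interpretations alone (this is due to [8]). The following upper bounds do not depend on linearity.

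**Upper Bound Lemma.** *Weak equivalence of schemas is in $\Pi^0_1$, and strong equivalence is in $\Pi^0_2$.*

*Proof.* Two schemas fail to be weakly equivalent iff they have compatible terminating paths with different final terms. This condition is recursively enumerable.

Strong equivalence says the following, for $S,T$ taken in either order. For every terminating path $\pi$ of $S$, every Herbrand interpretation that meets the demands of $\pi$ makes $T$ halt with the same final terms. The finite paths of $T$ compatible with $\pi$ form a finitely branching tree. By König's Lemma, the condition on $\pi$ holds iff there is an $n$ such that this tree has no path of length $n$, and all its terminating paths give the required terms. For given $\pi$ and $n$ this is decidable. ⊣

## 3 Linear schemas for regular languages

Let a *site* of a schema $P$ be a branch of one of its conditionals, and let $\Sigma$ be the set of sites. The *trace* of a finite path is the word over $\Sigma$ that lists the sites in the order in which they are entered. For a regular language $L\subseteq\Sigma^*$, we will add assignments to $P$ that record whether the trace so far belongs to $L$. (Describing the flow of data by composing relations between variables is standard; see [2]. Its use for simulating finite control is familiar from lower bounds in program analysis; cf. [5] and [9]. What matters here is that no symbol is repeated.)

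For $K\subseteq\Sigma^*$ and $\tau\in\Sigma^*$, let $K\tau^{-1}=\{\rho\mid\rho\tau\in K\}$. The set $Q$ of all the languages $L\tau^{-1}$ is finite, contains $L$, and can be computed from an automaton for $L$. Every word $\tau$ has a *graph* $G\tau\colon Q\to Q$, which is the function $K\mapsto K\tau^{-1}$. We have
$$G(\tau\alpha)=G\tau\circ G\alpha .$$

Take a new variable $u$, and new variables $v_K$ and $v'_K$ for $K\in Q$. We call the $v_K$ and $v'_K$ the *monitor variables*, and write $v$ for $v_L$. The schema $P^L$ is obtained from $P$ by two insertions, in which all function symbols are new and distinct.

1. Before $P$ we put, for every $K\in Q$, the assignment $v_K:=\iota_K(u)$ if the empty word belongs to $K$, and $v_K:=\iota_K(o)$ otherwise.
2. At the beginning of every site $\alpha$ we put first all the assignments $v'_K:=\varphi_{\alpha,K}(v_{K\alpha^{-1}})$, and then all the assignments $v_K:=\psi_{\alpha,K}(v'_K)$.

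We allow $P$ to test $v$, but not to use $u$ or the monitor variables in any other way. If $P$ is monadic and linear, then so is $P^L$. We identify the paths of $P$ with those of $P^L$. The value of $u$ when $P^L$ is entered is called the *seed*.

**Monitor Lemma.** *Suppose $P^L$ has been executed with seed $t$ along a path with trace $\tau$, up to a point outside the inserted blocks. Then $v$ holds $W_\tau t$ if $\tau\in L$, and $W_\tau o$ otherwise. Here $W_\tau$ is a string of $2|\tau|+1$ of the new function symbols, which depends only on $\tau$.*

*Proof.* The block at $\alpha$ replaces the value of each $v_K$ by two new symbols applied to the previous value of $v_{G\alpha(K)}$. So, by induction on $\tau$, the value of $v_K$ is a string of $2|\tau|$ symbols, determined by $\tau$ and $K$, applied to the value that $v_{G\tau(K)}$ received in the first insertion. That value was built on the seed iff the empty word belongs to $K\tau^{-1}$, i.e. iff $\tau\in K$. Now take $K=L$. ⊣

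## 4 Linear schemas for Turing machines

Let a *row* be an infinite sequence of bits. A *row machine* works on two rows, numbered 0 and 1, with one position common to both. It has three *actions*:

- $\mathit{next}$ increases the position by one;
- $\mathit{new}_i$, for $i\in\{0,1\}$, replaces row $i$ by an arbitrary row supplied from outside, keeps the other row, and sets the position to 0.

The machine has states $1,\ldots,N$, and two terminal states *accept* and *reject*. In a nonterminal state $s$ it performs an action $\mathrm{act}(s)$, reads the pair $\beta=(\beta_0,\beta_1)$ of bits at the resulting position, and passes to a state $\delta(s,\beta)$. It starts in state 1, and $\mathrm{act}(1)=\mathit{new}_0$. A *run* is determined by the initial row 1 and the rows supplied.

Let $M$ be a deterministic Turing machine whose tape is infinite to the right, and whose initial state is not halting. We write a configuration as a word of tape symbols, one of them paired with the state, followed by an end marker. One blank is appended at every step, so that the successor of a configuration is one symbol longer. Symbols are coded by blocks of bits of a fixed length.

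We say that a run *has input $n$* when it performs $\mathit{new}_1$ at least once, and the first row supplied begins with the code of the initial configuration of $M$ on $n$.

**Machine Lemma.** *From $M$ one can compute a row machine $\mathcal A$ with the following properties.*

1. *Every run that performs $\mathit{new}_1$ has an input. Every accepting run has an input on which $M$ halts.*
2. *If $M$ halts on $n$, then every run with input $n$ is finite.*
3. *For every $n$ there is a run with input $n$ that is accepting if $M$ halts on $n$, and infinite otherwise.*

*Proof.* In its first pass $\mathcal A$ ignores row 1, and checks that row 0 begins with the code of an initial configuration. These codes form a regular set. It rejects at the first error, and performs $\mathit{new}_1$ after the end marker. This pass may be infinite, but then $\mathit{new}_1$ is never performed.

In each later pass the older row begins with the code of a configuration $C$ that has already been checked. The machine checks that the newer row begins with the code of the successor of $C$. Each symbol of the successor is determined by the symbols of $C$ in the same place and the two neighbouring places, so finitely many states suffice. The pass ends at the latest one symbol after the end marker of $C$. The machine rejects at the first error. If there is no error, it accepts when the new configuration is halting, and otherwise it replaces the older row and starts another pass.

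So every pass but the first is finite, and after $j$ successful later passes the newer row holds the $j$-th configuration of the computation of $M$. This gives (1) and (2). For (3), supply the successive configurations of $M$ on $n$, followed by zeros. ⊣

The actions and the reading are performed by the following two linear blocks.

```
MOVE:  if r(z) then ( x0 := f0(x0);  x1 := f1(x1) )
       else ( ( if r'(z) then y0 := g0(y0) else y1 := g1(y1) );
              x0 := a0(y0);  x1 := a1(y1) )

READ:  ( if p0(x0) then z := b01(z) else z := b00(z) );
       ( if p1(x1) then z := b11(z) else z := b10(z) )
```

The three ways through MOVE are named $\mathit{next}$, $\mathit{new}_0$ and $\mathit{new}_1$, in the order in which they are written. The outcomes of the two tests of READ are the bits $\beta_0$ and $\beta_1$, with 1 for true.

Under a Herbrand interpretation, let the *$i$-row at* a term $Y$ be the sequence of truth values of the atoms
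$$p_i(f_i^{\,n}a_iY),\qquad n=0,1,2,\ldots$$

**Row Lemma.** *Consider a path that executes MOVE and READ alternately, begins with $\mathit{new}_0$, and makes no other assignments to $x_0,x_1,y_0,y_1$.*

1. *Under a Herbrand interpretation that follows the path, the bits read are those read by a row machine performing the same actions, where the current row $i$ is the $i$-row at the current value of $y_i$.*
2. *Conversely, if the actions and bits on the path are those of a run of a row machine, then its demands on $p_0$ and $p_1$ do not conflict.*

*Proof.* After every execution of MOVE we have $x_i=f_i^{\,n}a_iy_i$ for both $i$, where $n$ is the number of actions $\mathit{next}$ since the last action $\mathit{new}_0$ or $\mathit{new}_1$. The value of $y_i$ changes exactly at the actions $\mathit{new}_i$. This gives (1).

The successive values of $y_i$ are distinct, and the term $f_i^{\,n}a_iY$ determines $n$ and $Y$. So the rows at these values can be prescribed independently, which gives (2). ⊣

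## 5 Undecidability for schemas with one loop

Let $P$ be the monadic linear schema

```
while q(z) do ( MOVE; READ )
```

which does not depend on $M$. The trace of each round of $P$ spells out an action and a pair of bits. Let $L$ consist of the traces that spell out a sequence $(\alpha_1,\beta^1),\ldots,(\alpha_k,\beta^k)$ for which there are states $s_0,\ldots,s_k$ of $\mathcal A$ with
$$s_0=1,\qquad \alpha_j=\mathrm{act}(s_{j-1}),\qquad s_j=\delta(s_{j-1},\beta^j),\qquad s_k=\mathit{accept}.$$
This language is regular. Its definition refers only to the transition diagram of $\mathcal A$, and does not require that the bits come from any rows.

**Acceptance Lemma.** *The schema $P$ halts with a trace in $L$ under some Herbrand interpretation iff $M$ halts on some input.*

*Proof.* Suppose $P$ halts with a trace in $L$. By part (1) of the Row Lemma, the actions and bits on its path are those of an accepting run of $\mathcal A$. By the Machine Lemma, $M$ halts on some input.

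Conversely, if $M$ halts on some input, then $\mathcal A$ has an accepting run. Take the path of $P$ that performs one round for each step of this run, and then leaves the loop. Its trace is in $L$. Its demands on $p_0$ and $p_1$ do not conflict, by part (2) of the Row Lemma. The value of $z$ grows in every round, so no atom of $q$, $r$ or $r'$ is tested twice. Hence some Herbrand interpretation follows the path. ⊣

Let $S_1$ be the schema

```
u := d(o);   P^L;   out := g(v);   CLEAR
```

where CLEAR consists of the assignments $y:=*$ for $y$ ranging over $u$ and the monitor variables. Let $T_1$ be $S_1$ without its first assignment. Both schemas are monadic and linear. They have one loop and four conditionals, whatever $M$ may be.

**One-Loop Theorem.** *If $M$ halts on no input, then $S_1$ and $T_1$ are strongly equivalent. Otherwise they halt in different states under some finite interpretation. Hence strong equivalence, weak equivalence, and equivalence over finite interpretations are undecidable for monadic linear schemas with one loop, and weak equivalence is $\Pi^0_1$-complete.*

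*Proof.* Neither $u$ nor any monitor variable influences a test or a variable of $P$. So under a Herbrand interpretation $S_1$ and $T_1$ follow the same path, which is that of $P$. If this path is infinite, both diverge. If it terminates with trace $\tau$, the final states agree except perhaps at $\mathit{out}$.

The seeds are $d(o)$ in $S_1$ and $u$ in $T_1$. By the Monitor Lemma, if $\tau\notin L$, then $\mathit{out}$ holds $gW_\tau o$ in both schemas. If $\tau\in L$, it holds the different terms $gW_\tau d(o)$ and $gW_\tau u$. By the Acceptance Lemma, the second case occurs under some interpretation iff $M$ halts on some input.

In that case, take as a new domain the finitely many terms that occur in the two computations, with their subterms, and one further element. Let every application whose value would fall outside these terms yield the further element. Keep the truth values of the atoms tested. Both computations are unchanged in this finite interpretation.

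We have reduced a $\Pi^0_1$-complete set to each of the three problems. The Upper Bound Lemma completes the proof. ⊣

Only $p_0$ and $p_1$ can be tested twice on the same term in $S_1$ and $T_1$. So a failure of freeness confined to two unary predicates already brings undecidability.

## 6 Undecidability for schemas with two loops

We now make a loop execute the transitions of $\mathcal A$. Both terminal states will be numbered 0. The state $s$ will be represented by the value $c_s(o)$ of $z$, which we abbreviate to $c_s$. Let CHOOSE be the linear block

```
if t1(z) then z := c1(o) else
   ...
if tN(z) then z := cN(o) else z := c0(o)
```

We say that it *selects* $s$ when it assigns $c_s$. Let $R$ be the following monadic linear schema.

```
x0 := *;  x1 := *;  y0 := *;  y1 := *;  z := *;  m := *;
while q(z) do (
    MOVE;  READ;
    ( if h(v) then z := e(o) );
    CHOOSE;
    ( if l(m) then ( m := n(m);  y0 := e0(y0);  y1 := e1(y1);
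                     if j(m) then z := e2(m) ) ) )
```

The test $h$ will allow the computation to be interrupted. The last conditional is active for an initial stretch of rounds only. Once $l(m)$ is false, $m$ is never changed again, and so $l(m)$ remains false.

Let the *table* be the following consistent set of demands, for $1\le s\le N$ and all pairs of bits $\beta$:

- $q(c_s)$ is true;
- the outcomes of $r$ and, if it is reached, of $r'$ on $c_s$ are those that make MOVE perform $\mathrm{act}(s)$;
- the outcomes of the $t_i$ on $b_{1\beta_1}b_{0\beta_0}c_s$ are those that make CHOOSE select $\delta(s,\beta)$;
- all the $t_i$ are false on $e(o)$, so that CHOOSE selects 0.

The table makes no demand on $q(c_0)$.

We define a finite path $\pi$ of $R$ that runs through the table. It consists of a round of kind A followed by a round of kind B for every pair $(s,\beta)$ with $1\le s\le N$, then one round of kind C, and finally one of kind D.

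| kind | action | bits | $h$ | CHOOSE selects | $l$ | $j$ |
|---|---|---|---|---|---|---|
| A | $\mathit{next}$ | $(0,0)$ | false | $s$ | true | false |
| B | $\mathrm{act}(s)$ | $\beta$ | false | $\delta(s,\beta)$ | true | true |
| C | $\mathit{next}$ | $(0,0)$ | true | $0$ | true | true |
| D | $\mathit{next}$ | $(0,0)$ | false | $1$ | false | not tested |

A round of kind B starts with $z=c_s$. Every other round of $\pi$ starts with a value of $z$ that has not occurred before, namely the initial constant or $e_2$ applied to a new value of $m$. The rounds of kinds B and C together make every demand of the table. After $\pi$ we have $z=c_1$.

Let $\sigma$ be the trace of $\pi$, and let $\nu$ be the site that contains $y_1:=g_1(y_1)$. We put
$$L=\sigma\,\Sigma^*\,\nu\,\Sigma^*,\qquad B=R^L,$$
where $\Sigma$ is now the set of sites of $R$. A path whose trace begins with $\sigma$ begins with $\pi$. So a trace enters $L$ at the first action $\mathit{new}_1$ after $\pi$, and it never leaves $L$ afterwards.

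Every variable that $B$ reads, other than $u$ and $o$, is first assigned in $B$. Hence the path of $B$ depends only on the interpretation and the seed.

**Table Lemma.** *Suppose $B$ follows $\pi$ under a Herbrand interpretation, with any seed.*

1. *Every later round that starts with $z=c_s$, for $1\le s\le N$, performs $\mathrm{act}(s)$ and reads a pair $\beta$. It ends with $z=c_{\delta(s,\beta)}$ if $h(v)$ is false, and with $z=c_0$ if $h(v)$ is true. Outside MOVE it does not change $x_0,x_1,y_0,y_1$.*
2. *If $B$ halts, then $q(c_0)$ is false.*

*Proof.* The interpretation meets the demands of $\pi$. So it satisfies the table, and it makes $l$ false on the final value of $m$. This gives (1).

After $\pi$, every round ends with $z$ among $c_0,\ldots,c_N$, and $q$ is true on $c_1,\ldots,c_N$. So the loop can be left only at $c_0$, which gives (2). ⊣

The central step is the following comparison of two seeds.

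**Seed Lemma.** *The machine $M$ halts on every input iff, under every Herbrand interpretation under which $B$ halts with seed $u$, it halts also with seed $d(o)$.*

*Proof.* Suppose $M$ halts on every input, and fix an interpretation under which $B$ halts with seed $u$. The seed can influence the path only through the test $h(v)$. By the Monitor Lemma, the value of $v$ does not depend on the seed while the trace is outside $L$. So the computations with the two seeds follow the same path until the trace enters $L$. If it never does, then the paths coincide, and we are done.

Otherwise both computations follow $\pi$, and $q(c_0)$ is false by the Table Lemma. So either computation halts as soon as a round after $\pi$ ends with $z=c_0$. By the Table Lemma and the Row Lemma, the rounds after $\pi$ carry out the steps of a run of $\mathcal A$, from state 1, until that happens.

Since the trace enters $L$, the computation with seed $d(o)$ performs $\mathit{new}_1$ after $\pi$. If this computation were infinite, we would have an infinite run of $\mathcal A$ that performs $\mathit{new}_1$. By part (1) of the Machine Lemma this run would have an input, contrary to part (2). So $B$ halts with seed $d(o)$.

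Suppose now that $M$ does not halt on some input. By part (3) of the Machine Lemma, take an infinite run of $\mathcal A$ with that input. We define two paths of $B$.

- The path $\pi_\infty$, with seed $d(o)$, consists of $\pi$ followed by one round for each step of this run. In these later rounds $h$ and $l$ are always false.
- The path $\pi_0$, with seed $u$, agrees with $\pi_\infty$ up to the test $h$ in the first round after $\pi$ that performs $\mathit{new}_1$. There $h$ is true. Then CHOOSE selects 0, the test $l$ is false, and the loop is left with $q(c_0)$ false.

We check, predicate by predicate, that these two paths are compatible.

For $q$, $r$, $r'$ and the $t_i$, each demand is of one of three sorts. It may belong to the table. It may be the single demand that $q(c_0)$ be false. Or it concerns a term built on the value with which $z$ starts a round of kind A, C or D. These starting values are distinct from each other, from the $c_s$ and from $e(o)$. An atom of the third sort is therefore tested just once on each path, within $\pi$, and with the same outcome.

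For $l$ and $j$, the value of $m$ is new in each round of $\pi$. The last value, on which $l$ is false, is kept afterwards.

For $p_0$ and $p_1$, every round of $\pi$ but the last ends by giving new values to both $y_0$ and $y_1$. So every action $\mathit{new}_0$ or $\mathit{new}_1$ in $\pi$ starts two rows that have not been read, and every action $\mathit{next}$ moves to unread positions. No atom of $p_0$ or $p_1$ is thus tested twice in $\pi$. The last round of $\pi$ performs $\mathit{next}$, so the rows read after $\pi$ have not been read in $\pi$ either. After $\pi$ there is no conflict on $\pi_\infty$, by part (2) of the Row Lemma. The demands of $\pi_0$ on $p_0$ and $p_1$ are among those of $\pi_\infty$.

For $h$, we use the Monitor Lemma. Before the trace enters $L$, the two paths test the same terms $W_\tau o$ with the same outcomes, and these terms have different lengths at different times. Afterwards $\pi_0$ tests one term $W_\tau u$, while $\pi_\infty$ tests only terms $W_\tau d(o)$. These are distinct from each other and from the earlier terms.

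So there is a Herbrand interpretation under which $B$ halts with seed $u$ and diverges with seed $d(o)$. ⊣

It remains to run $B$ with both seeds without writing it twice. Let $S_2$ be the schema

```
( while w(k) do ( k := n'(k);  B;  u := d(o) ) );   CLEAR
```

where CLEAR now consists of the assignments $y:=*$ for all the variables $y$ that occur, except $o$. Let $T_2$ be $S_2$ without the assignment $u:=d(o)$. Both schemas are monadic and linear.

**Two-Loop Theorem.** *The schemas $S_2$ and $T_2$ are strongly equivalent iff $M$ halts on every input. Hence strong equivalence of linear schemas is $\Pi^0_2$-complete. This holds already for monadic schemas with two loops, where one schema is obtained from the other by deleting one assignment.*

*Proof.* Because of CLEAR, the two schemas have the same final state whenever both halt. So only their termination is in question.

Fix a Herbrand interpretation. The values of $w$ on the terms $k,\ n'k,\ n'n'k,\ldots$ prescribe a number of rounds for the outer loop, which is the same for both schemas. If this number is zero, both halt. If it is infinite, both diverge.

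Otherwise $T_2$ executes $B$ with seed $u$ in every round, and so it halts iff $B$ halts with seed $u$. The schema $S_2$ executes $B$ with seed $u$ in the first round, and with seed $d(o)$ in every later round. So the schemas differ exactly when the prescribed number is finite and at least two, and $B$ halts with seed $u$ but diverges with seed $d(o)$.

Since $w$ does not occur in $B$, any interpretation can be changed so as to prescribe two rounds, without affecting $B$. The first assertion now follows from the Seed Lemma. It reduces a $\Pi^0_2$-complete set to strong equivalence, and the Upper Bound Lemma gives the rest. ⊣

In particular, no effective proof system derives exactly the true strong equivalences between linear schemas, and none derives exactly the true non-equivalences. The same holds for the assertions that deleting a given assignment from a linear schema preserves its meaning.
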